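\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\supp}{\operatorname{supp}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf The Weak Bruhat Orders and a Four Functions Theorem for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent\textbf{Abstract.}
We prove that the Ahlswede--Daykin four functions theorem holds in every
Coxeter group. The meet of $x$ and $y$ is taken to be the longest element
that lies below $x$ in left weak order and below $y$ in right weak order,
and their join is obtained by gluing $x$ to $y$ along this element. The
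classical theorem is the case of an abelian Coxeter group. We then determine
all cases of equality. For positive functions on the symmetric group, every
case of equality comes from a separable permutation. As consequences we
obtain Coxeter group forms of the inequalities of Daykin,
Marica--Sch\"onheim, Holley and Fortuin--Kasteleyn--Ginibre, and a product
inequality for the rank generating functions of Bruhat intervals.}

\section{Introduction and Definitions}

Let $(W,S)$ be a Coxeter system, finite or infinite, with identity $e$ and
length function $\ell$. The basic example is the symmetric group $\sn$, where
$S$ consists of the transpositions $s_i=(i,i+1)$ and $\ell$ counts
inversions. A product $w_1\cdots w_r$ is \emph{reduced} if its length is
$\ell(w_1)+\cdots+\ell(w_r)$. When $w=uv$ is reduced we write $u\le_R w$ and
$v\le_L w$. These relations are the \emph{right} and \emph{left weak
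(Bruhat) orders}. A \emph{left ideal} is a subset of $W$ closed downward
under $\le_L$, and a \emph{left filter} is a subset closed upward. Right
ideals and filters are defined in the same way. If $W$ is finite, both orders
have the same maximum $w_0$. We refer to \cite{BB} for these notions. For
$A\subseteq W$ and a function $f$ on $W$, put
$$ f(A)=\sum_{w\in A}f(w),\qquad F(A,q)=\sum_{w\in A}q^{\ell(w)}. $$

A permutation is \emph{separable} if it avoids the patterns $2413$ and
$3142$. Let $\Lambda_\pi=[e,\pi]_R$ and $V_\pi=[\pi,w_0]_R$. Wei \cite{Wei}
proved that
\begin{equation}\label{wei}
F(\Lambda_\pi,q)\,F(V_\pi,q)=F(\sn,q)
\end{equation}
for separable $\pi$, and asked for an extension to other Coxeter groups. At
$q=1$ this is the case of equality in Sidorenko's inequality \cite{Sid},
\begin{equation}\label{sid}
|\Lambda_\pi|\,|V_\pi|\ge n!\qquad\text{for all }\pi\in\sn .
\end{equation}
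Gaetz and Gao extended \eqref{wei} to the separable elements of finite Weyl
groups \cite{GG1,GG2}, and recently extended \eqref{sid} to all finite
Coxeter groups \cite{GG3}. These results concern the two intervals determined
by one element. We show that behind them lies a general correlation
inequality, which concerns arbitrary functions on an arbitrary Coxeter group.

An \emph{overlap} of the ordered pair $(x,y)$ is an element $m$ with
$m\le_L x$ and $m\le_R y$. By a theorem of Gaetz and Gao
\cite[Thm.~1.1]{GG3}, one overlap lies above all the others in the strong
Bruhat order. In particular there is a unique longest overlap $m$. Writing
$x=am$ and $y=mb$, we define
$$ x\wedge y=m,\qquad x\vee y=amb. $$
The product $amb$ is reduced (Corollary~\ref{reduced}). These two operations
are not commutative in general, and they differ from the lattice operations
of either weak order.

\begin{example}
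In $\mathfrak S_4$ let $x=s_1s_3s_2=2413$ and $y=s_2s_1s_3=3142$. Then
$x\wedge y=s_2=1324$ and $x\vee y=s_1s_3s_2s_1s_3=4231$. In the other order,
$y\wedge x=s_1s_3=2143$ and $y\vee x=s_2s_1s_3s_2=3412$.
\end{example}

Our main result, Theorem~\ref{main}, says that if four nonnegative functions
on $W$ satisfy
\begin{equation}\label{hyp}
\alpha(x)\,\beta(y)\le\gamma(x\wedge y)\,\delta(x\vee y)
\qquad\text{for all }x,y\in W,
\end{equation}
then
\begin{equation}\label{concl}
\alpha(W)\,\beta(W)\le\gamma(W)\,\delta(W).
\end{equation}

When $W=(\mathbb Z/2\mathbb Z)^n$, the elements of $W$ are the subsets of
$S$, and $\wedge$ and $\vee$ are intersection and union. This case is the
four functions theorem of Ahlswede and Daykin \cite{AD}. For another case,
let $W$ be finite and let $\alpha,\beta,\gamma,\delta$ be the indicator
functions of $\{\pi\}$, $W$, $[e,\pi]_L$ and $V_\pi$. The map
$u\mapsto u^{-1}\pi$ is a bijection from $\Lambda_\pi$ to $[e,\pi]_L$, so we
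obtain \eqref{sid} and its extension by Gaetz and Gao.

It is essential to use both weak orders. Daykin \cite{Day} showed that the
four functions theorem holds for the meet and join of a lattice only when the
lattice is distributive, and the weak order on $\mathfrak S_3$ is not.
Johnson, Leader and Long \cite{JLL} asked how far correlation persists outside
distributive lattices. They proved that filters of the strong Bruhat order on
$\sn$ are positively correlated, but they also found two right filters, each
of size $n!/2$, whose intersection has size $o(n!)$. A different extension of
the four functions theorem appears in \cite{CU}. Its setting is a single
congruence-uniform lattice, such as one weak order of a finite Coxeter group.

Separable permutations return when we ask for equality in \eqref{concl}. For
$W$ finite and $\pi\in W$, put
$$ X_\pi=[e,\pi]_L,\qquad Y_\pi=[e,\pi^{-1}w_0]_R . $$
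Every product $uv$ with $u\in X_\pi$ and $v\in Y_\pi$ is reduced. We call
$\pi$ a \emph{splitting element} if multiplication $X_\pi\times Y_\pi\to W$
is a bijection, that is, if $(X_\pi,Y_\pi)$ is a splitting in the sense of
Bj\"orner and Wachs \cite{BW}. Wei's bijection \cite[Thm.~3.2]{Wei} says that
separable permutations are splitting elements. By \cite{GG2} and
\cite[Thm.~1.4]{GG3}, the splitting elements of $\sn$, and of every finite
Weyl group, are exactly the separable ones.

Theorem~\ref{equality} says that nonzero, finitely supported functions
satisfying \eqref{hyp} give equality in \eqref{concl} exactly when
$$ \alpha=f_1g_1,\qquad \beta=f_2g_2,\qquad \gamma=f_2g_1,\qquad
\delta=f_1g_2 $$
for some nonnegative elements $f_1,f_2,g_1,g_2$ of the group algebra. If $W$
is finite and $\beta$ is positive, then the $f_i$ can be taken on $X_\pi$ and
the $g_i$ on $Y_\pi$, for a splitting element $\pi$. For distributive
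lattices the cases of equality were determined only recently, by Chan and Pak
\cite[Thm.~1.3]{CP}, and our condition is a noncommutative form of their
cross-factoring.

The usual proof of the four functions theorem removes one coordinate at a
time, and a general Coxeter group has no such coordinates. Instead we show
that $W$ can be tiled by translates of filters of any finite nonempty left
ideal. We apply this to an ideal on which the ratio of $\alpha$ to $\gamma$
is largest. The idea of passing to a subset with an extremal ratio is
borrowed from Petridis's proof of Pl\"unnecke's inequality \cite{Pet}. The
proofs of the two theorems use only the exchange property and basic facts
about weak order. In particular they do not assume the classical four
functions theorem.

\section{Preliminary Results}

We use the exchange property in the following form.

\begin{lemma}\label{exchange}
Let $w=mb$ be reduced, and let $t\in S$ satisfy $\ell(tm)>\ell(m)$ and
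$\ell(tw)<\ell(w)$. Then there is an element $b'$ of length $\ell(b)-1$ such
that $tw=mb'$ and $w=(tm)b'$, and both products are reduced.
\end{lemma}

\begin{proof}
Concatenate reduced words for $m$ and $b$. By the exchange property
\cite[Thm.~1.5.1]{BB}, deleting one letter gives a reduced word for $tw$. If
that letter belonged to the word for $m$, cancelling $b$ would give
$\ell(tm)<\ell(m)$. So it belongs to the word for $b$, and we let $b'$ be the
product of the remaining letters of that word. Comparing lengths shows that
both products are reduced.
\end{proof}

Fix a total order $\prec$ on $W$ such that $b\prec b'$ whenever
$\ell(b)<\ell(b')$. Let $A$ be a finite nonempty left ideal. Since $e\in A$,
each $w\in W$ has a reduced factorization $w=mb$ with $m\in A$. Let $b(w)$ be
the $\prec$-least $b$ that occurs in such a factorization. For $b\in W$,
define
$$ A_b=\{wb^{-1}\colon w\in W,\ b(w)=b\}\subseteq A . $$
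The sets $A_bb$, some of which may be empty, partition $W$. We call them the
\emph{tiles} of $A$. Note that $A_e=A$, and that $mb$ is reduced for all
$m\in A_b$. The next lemma is the key to both theorems.

\begin{lemma}\label{tiling}
Let $A$ be a finite nonempty left ideal.
\begin{enumerate}
\item[(i)] If $w'\le_L w$, then $b(w')\preceq b(w)$.
\item[(ii)] If $m\in A_b$, $x\in A$ and $m\le_L x$, then $x\in A_b$.
\item[(iii)] For such $m$ and $x$ we have $x\wedge(mb)=m$ and
$x\vee(mb)=xb$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} It is enough to treat $w'=tw$ with $t\in S$ and
$\ell(tw)<\ell(w)$. Write $w=mb$ with $b=b(w)$. If $\ell(tm)<\ell(m)$, then
$tm\in A$ and $w'=(tm)b$ is reduced, so $b(w')\preceq b$. Otherwise
Lemma~\ref{exchange} gives a reduced factorization $w'=mb'$ with
$\ell(b')<\ell(b)$, so $b(w')\preceq b'\prec b$.

\textbf{(ii)} A saturated chain from $m$ to $x$ lies in $A$, so it is enough
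to treat $x=tm$ with $t\in S$ and $\ell(tm)>\ell(m)$. Let $w=mb$. If
$\ell(tw)<\ell(w)$, then Lemma~\ref{exchange} gives a reduced factorization
$w=xb'$ with $\ell(b')<\ell(b)$, contrary to $b(w)=b$. Hence
$\ell(tw)>\ell(w)$. Then $tw=xb$ is reduced, so $b(tw)\preceq b$. Part (i)
gives $b=b(w)\preceq b(tw)$. Thus $b(xb)=b$, and $x\in A_b$.

\textbf{(iii)} The element $m$ is an overlap of $(x,mb)$. Any overlap $m'$ of
this pair lies in $A$, because $m'\le_L x$, and it gives a reduced
factorization $mb=m'b'$. Since $b(mb)=b$, we have $\ell(b')\ge\ell(b)$, and so
$\ell(m')\le\ell(m)$. Therefore $m$ is the longest overlap, and the two
formulas follow.
\end{proof}

For a principal ideal we recover a fact due to Gaetz and Gao
\cite[Lemma~4.2]{GG3}.

\begin{corollary}\label{reduced}
For all $x,y\in W$ we have $x\le_R x\vee y$ and $y\le_L x\vee y$, and
\begin{equation}\label{modular}
\ell(x\wedge y)+\ell(x\vee y)=\ell(x)+\ell(y).
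\end{equation}
\end{corollary}

\begin{proof}
Write $x=am$ and $y=mb$ with $m=x\wedge y$, and take $A=[e,x]_L$. Then
$b(y)=b$, so $m\in A_b$. Lemma~\ref{tiling}(ii) gives $x\in A_b$. Hence $xb$
is reduced, and so is $amb$. All three statements follow.
\end{proof}

We will also need summation by parts on a poset.

\begin{lemma}\label{abel}
Let $\sigma$ be a real function on a finite poset $A$, with $\sigma(A)=0$ and
$\sigma(I)\le0$ for every order ideal $I$. If $\varphi\colon A\to\mathbb R$
is order-preserving, then $\sum_{x\in A}\sigma(x)\varphi(x)\ge0$. If this sum
is zero, then $\sigma(\{\varphi<c\})=0$ for every real $c$.
\end{lemma}

\begin{proof}
Let $c_1<\cdots<c_r$ be the values of $\varphi$. Each set $\{\varphi<c_j\}$
is an order ideal, and
$$ \sum_{x\in A}\sigma(x)\varphi(x)
=c_r\,\sigma(A)-\sum_{j=2}^r(c_j-c_{j-1})\,\sigma(\{\varphi<c_j\}). $$
Both statements follow from this identity.
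\end{proof}

For the rest of this section, let $\alpha,\beta,\gamma,\delta$ be nonnegative
functions with finite sums that satisfy \eqref{hyp}. Assume that $\alpha$ and
$\beta$ are finitely supported and that neither is identically zero.

For a left ideal $I$, let $I^\circ\subseteq I$ be the left ideal generated by
$I\cap\supp\alpha$. Call $I$ \emph{spanned} if $I=I^\circ\ne\varnothing$.
Spanned ideals exist, each is finite, and there are finitely many of them. If
$A$ is spanned, choose $x\in A\cap\supp\alpha$ and $y\in\supp\beta$. Then
$x\wedge y\in A$, and \eqref{hyp} shows that $\gamma(A)>0$. We may therefore
define
$$ \kappa=\max_{A\text{ spanned}}\frac{\alpha(A)}{\gamma(A)}>0,\qquad
\sigma=\alpha-\kappa\gamma,\qquad \tau=\delta-\kappa\beta . $$
Since $\alpha$ vanishes on $I\setminus I^\circ$, every left ideal $I$
satisfies
\begin{equation}\label{ideal}
\sigma(I)\le\sigma(I^\circ)\le0 .
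\end{equation}
Call a left ideal $I$ \emph{tight} if $\sigma(I)=0$. A tight spanned ideal
exists by the choice of $\kappa$. If $I$ is tight, then \eqref{ideal} shows
that $I^\circ$ is tight and that both $\alpha$ and $\gamma$ vanish on
$I\setminus I^\circ$.

\begin{proposition}\label{tile}
Let $A$ be a tight spanned ideal and let $b\in W$. There is a function
$\varphi_b\colon A\to[0,\infty)$, order-preserving for $\le_L$ and zero
outside $A_b$, such that
\begin{equation}\label{two}
\delta(xb)\ge\alpha(x)\varphi_b(x)\quad\text{and}\quad
\beta(xb)\le\gamma(x)\varphi_b(x)\qquad\text{for all }x\in A_b .
\end{equation}
Moreover $\tau(A_bb)\ge0$. If $\tau(A_bb)=0$, then all the inequalities
\eqref{two} are equalities, and the ideal $\{x\in A\colon\varphi_b(x)<c\}$ is
tight for every $c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tiling}(iii), the hypothesis \eqref{hyp} includes the
inequalities
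\begin{equation}\label{local}
\alpha(x)\,\beta(mb)\le\gamma(m)\,\delta(xb)
\qquad(m\in A_b,\ x\in A,\ m\le_L x).
\end{equation}
For $x\in A$ define
$$ \varphi_b(x)=\max\left\{\frac{\beta(mb)}{\gamma(m)}\colon
m\in A_b,\ m\le_L x,\ \gamma(m)>0\right\}, $$
where the maximum of the empty set is $0$. This function is order-preserving,
and it vanishes outside $A_b$ by Lemma~\ref{tiling}(ii).

The first inequality in \eqref{two} follows from \eqref{local}. The second is
clear when $\gamma(x)>0$. Suppose that $x\in A_b$ and $\gamma(x)=0$. Since $A$
is spanned, there is an $x'\in A$ with $x\le_L x'$ and $\alpha(x')>0$. Then
\eqref{local} gives $\alpha(x')\beta(xb)\le\gamma(x)\delta(x'b)=0$. So
$\beta(xb)=0$, and the second inequality holds in this case too.

Summing \eqref{two} over $A_b$, we get
$$ \tau(A_bb)\ \ge\ \sum_{x\in A_b}\sigma(x)\varphi_b(x)
\ =\ \sum_{x\in A}\sigma(x)\varphi_b(x)\ \ge\ 0 . $$
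The last step is Lemma~\ref{abel}, which applies because of \eqref{ideal} and
because $A$ is tight. If $\tau(A_bb)=0$, then both inequalities in this line
are equalities. The first forces equality throughout \eqref{two}, since
$\kappa>0$. The second makes the ideals $\{\varphi_b<c\}$ tight, by
Lemma~\ref{abel}.
\end{proof}

\section{Main Results}

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $W$ be any Coxeter group, and let
$\alpha,\beta,\gamma,\delta\colon W\to[0,\infty)$ have finite sums. If
$$ \alpha(x)\,\beta(y)\le\gamma(x\wedge y)\,\delta(x\vee y) $$
for all $x,y\in W$, then $\alpha(W)\,\beta(W)\le\gamma(W)\,\delta(W)$.
\end{theorem}

\begin{proof}
Setting $\alpha$ and $\beta$ to zero outside a finite set preserves the
hypothesis. So we may assume that they are finitely supported, and also that
neither is identically zero. Choose a tight spanned ideal $A$. Its tiles
partition $W$, so Proposition~\ref{tile} gives $\tau(W)\ge0$. By
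\eqref{ideal} we have $\sigma(W)\le0$. Therefore
\begin{equation}\label{chain}
\alpha(W)\,\beta(W)\le\kappa\,\gamma(W)\,\beta(W)\le\gamma(W)\,\delta(W),
\end{equation}
as required.
\end{proof}

\subsection{The Cases of Equality}

In this subsection a finitely supported function $f$ on $W$ is identified
with the element $\sum_w f(w)w$ of the group algebra $\mathbb R[W]$, and
products are taken in that algebra. We write $f|_C$ for the function equal to
$f$ on $C$ and to zero elsewhere.

\begin{theorem}\label{equality}
Let $\alpha,\beta,\gamma,\delta$ be finitely supported nonnegative functions
on a Coxeter group $W$ that satisfy \eqref{hyp}, with $\alpha\neq0$ and
$\beta\ne0$. Then $\alpha(W)\beta(W)=\gamma(W)\delta(W)$ if and only if there
are $f_1,f_2,g_1,g_2\in\mathbb R[W]$ with nonnegative coefficients such that
\begin{equation}\label{cross}
\alpha=f_1g_1,\qquad\beta=f_2g_2,\qquad\gamma=f_2g_1,\qquad\delta=f_1g_2 .
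\end{equation}
Suppose that equality holds, that $W$ is finite, and that $\beta(w)>0$ for
all $w$. Then there is a splitting element $\pi$ such that $f_1,f_2$ can be
chosen with support in $X_\pi$ and $g_1,g_2$ with support in $Y_\pi$. If $W$
is a Weyl group, then $\pi$ is separable.
\end{theorem}

\begin{proof}
The map $f\mapsto f(W)$ is multiplicative on $\mathbb R[W]$, so \eqref{cross}
implies equality.

Conversely, assume equality. Since $\beta(W)$ and $\gamma(W)$ are positive,
\eqref{chain} gives $\sigma(W)=\tau(W)=0$. So $W$ is tight. Also, for
\emph{every} tight spanned ideal $A$, the nonnegative numbers $\tau(A_bb)$ add
up to zero. Hence they all vanish, and the last sentence of
Proposition~\ref{tile} applies to every such $A$ and every $b$.

\medskip\noindent\textbf{Step 1: factoring $\beta$ and $\delta$.}
Let $X$ be a tight spanned ideal that is minimal under inclusion. Put
$$ f_1=\alpha|_X,\qquad f_2=\gamma|_X,\qquad Z=\supp f_1\cup\supp f_2 . $$
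We claim that
\begin{equation}\label{minimal}
\text{a tight ideal }I\subseteq X\text{ that meets }Z\text{ is equal to }X.
\end{equation}
Indeed, $\alpha$ and $\gamma$ vanish on $I\setminus I^\circ$, so $I^\circ$ is
nonempty. It is therefore a tight spanned ideal, and $I^\circ=X$ by
minimality.

Apply Proposition~\ref{tile} to $X$. Each $\varphi_b$ is constant on $Z$. For
if $x,x'\in Z$ and $\varphi_b(x)<\varphi_b(x')$, then the tight ideal
$\{\varphi_b<\varphi_b(x')\}$ would contradict \eqref{minimal}. Let $g_2(b)$
be the value of $\varphi_b$ on $Z$. If $g_2(b)>0$, then $Z\subseteq X_b$, and
we call $Zb$ a \emph{cell}. Equality in \eqref{two} now says, for every $b$,
that
$$ \delta|_{X_bb}=g_2(b)\,f_1b,\qquad \beta|_{X_bb}=g_2(b)\,f_2b . $$
Thus the cells partition $\supp\beta\cup\supp\delta$, and there are finitely
many of them. Summing over $b$ gives $\delta=f_1g_2$ and $\beta=f_2g_2$.

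\medskip\noindent\textbf{Step 2: ideals on which $\tau$ sums to zero.}
Let $J$ be a left ideal with $\tau(J)=0$. We claim that every cell is
contained in $J$ or disjoint from $J$.

Suppose that $g_2(b)>0$. Every $x\in X$ satisfies $x\le_L x'$ for some
$x'\in Z\subseteq X_b$. As $x'b$ is reduced, so is $xb$. It follows that the
map $x\mapsto xb$ preserves $\le_L$ on $X$, and hence that
$I_b=\{x\in X\colon xb\in J\}$ is a left ideal. By Step 1,
$$ 0=\tau(J)=\sum_{b\colon g_2(b)>0}g_2(b)\,\sigma(I_b). $$
No term is positive, by \eqref{ideal}, so each $I_b$ is tight. By
\eqref{minimal} it equals $X$ or misses $Z$. This proves the claim.

\medskip\noindent\textbf{Step 3: factoring $\alpha$ and $\gamma$.}
We show that for each tight ideal $I$ there is a nonnegative
$g\in\mathbb R[W]$ with
\begin{equation}\label{induct}
\alpha|_I=f_1g,\qquad\gamma|_I=f_2g .
\end{equation}
The case $I=W$ supplies $g_1$ and completes the proof of \eqref{cross}. We use
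induction on $|I\cap\supp\alpha|$. If this number is zero, then $\alpha$ and
$\gamma$ vanish on $I$, and we take $g=0$. Otherwise we may replace $I$ by the
tight spanned ideal $A=I^\circ$. In this step $b(w)$ and $\varphi_b$ refer to
$A$.

Since $\beta\neq0$, there is a $b$ for which $\varphi_b$ is not identically
zero. Fix one, let $c>0$ be the maximum of $\varphi_b$, and put
$$ I'=\{x\in A\colon\varphi_b(x)<c\},\qquad C=A\setminus I'\subseteq A_b . $$
The ideal $I'$ is tight, so $\sigma(C)=0$. The set $C$ contains a maximal
element of $A$, and such an element lies in $\supp\alpha$. Hence
\eqref{induct} holds for $I'$ by induction, and it remains to prove the same
formulas for $C$. Equality in \eqref{two} gives
\begin{equation}\label{top}
\delta|_{Cb}=c\,(\alpha|_C)\,b,\qquad\beta|_{Cb}=c\,(\gamma|_C)\,b .
\end{equation}
In particular $\tau(Cb)=c\,\sigma(C)=0$.

Let $J=\{w\in W\colon b(w)\preceq b\}$. This is a left ideal by
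Lemma~\ref{tiling}(i). It is a union of tiles of $A$, so $\tau(J)=0$, and
hence also $\tau(J\setminus Cb)=0$. We check that $J\setminus Cb$ is a left
ideal. Suppose that $x\in C$ and $xb\le_L w$ with $w\in J$.
Lemma~\ref{tiling}(i) gives $b(w)=b$, so $w=x'b$ with $x'\in A_b$. Both $xb$
and $x'b$ are reduced, so $xb\le_L x'b$ implies $x\le_L x'$. Thus $x'\in C$
and $w\in Cb$, as needed.

Step 2, applied to $J$ and to $J\setminus Cb$, shows that every cell is
contained in $Cb$ or disjoint from it. Let $h$ be the restriction of $g_2$ to
the elements $b'$ with $Zb'\subseteq Cb$. Then $\delta|_{Cb}=f_1h$ and
$\beta|_{Cb}=f_2h$. By \eqref{top},
\begin{equation}\label{piece}
\alpha|_C=f_1\cdot c^{-1}hb^{-1},\qquad\gamma|_C=f_2\cdot c^{-1}hb^{-1},
\end{equation}
which completes the induction.

\medskip\noindent\textbf{Step 4: the splitting element.}
Now let $W$ be finite and let $\beta$ be positive everywhere. Then the cells
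partition $W$, so every nonempty tile $X_bb$ is equal to the cell $Zb$. Taking
$b=e$ gives $Z=X$. Put $Y=\supp g_2=\{b\colon X_b\ne\varnothing\}$. It follows
that multiplication $X\times Y\to W$ is a bijection, and that all these
products are reduced.

Write $w_0=\pi\rho$ with $\pi\in X$ and $\rho\in Y$. If $u\in X$, then $u\rho$
is reduced and $u\rho\le_L w_0=\pi\rho$, so $u\le_L\pi$. As $X$ is a left
ideal, $X=X_\pi$. Likewise, if $v\in Y$, then $\pi v$ is reduced and
$\pi v\le_R\pi\rho$, so $v\in Y_\pi$. Conversely, let $v\in Y_\pi$. Then
$\pi v$ is reduced, and $\pi$ is the unique longest element of $X$. So
$\pi\in X_v$, and $v\in Y$. Thus $Y=Y_\pi$, and $\pi$ is a splitting element.

The elements $f_1$, $f_2$ and $g_2$ have the required supports. In Step 3 we
may always choose $b=e$, because $\gamma(e)\varphi_e(e)=\beta(e)>0$. Then
\eqref{piece} shows that $g_1$ is supported in $Y$ as well. The last sentence
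of the theorem is the classification of splitting elements quoted in
Section~1.
\end{proof}

\subsection{Explicit Inequalities for Sets and Measures}

For $A,B\subseteq W$, write $A\wedge B=\{x\wedge y\colon x\in A,\ y\in B\}$,
and define $A\vee B$ in the same way. Our first corollary extends the
inequalities of Daykin \cite{Day} and of Marica and Sch\"onheim \cite{MS}.

\begin{corollary}\label{daykin}
Let $A$ and $B$ be finite subsets of a Coxeter group $W$. For every real
$q>0$,
\begin{equation}\label{sets}
F(A,q)\,F(B,q)\le F(A\wedge B,q)\,F(A\vee B,q).
\end{equation}
If $W$ is finite, then also $|A\wedge w_0A|\ge|A|$.
\end{corollary}

\begin{proof}
Take $\alpha,\beta,\gamma,\delta$ to be the restrictions of
$w\mapsto q^{\ell(w)}$ to $A$, $B$, $A\wedge B$ and $A\vee B$. Then \eqref{hyp}
holds by \eqref{modular}, and Theorem~\ref{main} gives \eqref{sets}.

Let $W$ be finite. Left multiplication by $w_0$ reverses both weak orders, so
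$w_0(x\vee y)$ is an overlap of $(w_0y,w_0x)$. By \eqref{modular},
$$ \ell(w_0y\wedge w_0x)\ge\ell(w_0)-\ell(x)-\ell(y)+\ell(x\wedge y). $$
The same argument for the pair $(w_0y,w_0x)$ gives the opposite inequality.
Hence $w_0(x\vee y)=w_0y\wedge w_0x$. For $B=w_0A$ this shows that
$|A\vee B|=|A\wedge B|$, and we apply \eqref{sets} with $q=1$.
\end{proof}

\begin{example}
Given an alphabet, take generators $s_c,t_c$ for each letter $c$, with no
relations except that they are involutions. Send each word to its image under
$c\mapsto s_ct_c$. Then $x\wedge y$ is the longest word that is a suffix of
$x$ and a prefix of $y$, and $x\vee y$ is the shortest word that begins with
$x$ and ends with $y$. So $|A|\,|B|\le|A\wedge B|\,|A\vee B|$ for any two
finite sets of words.
\end{example}

Next let $[e,u]$ denote an interval in the strong Bruhat order. The
\emph{Demazure product} $u*v$ is the greatest element, in that order, of the
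set $\{u'v'\colon u'\in[e,u],\ v'\in[e,v]\}$.

\begin{corollary}
For all $u,v$ in a Coxeter group and every real $q>0$,
$$ F([e,u],q)\,F([e,v],q)\le F([e,u]\cap[e,v],q)\,F([e,u*v],q). $$
\end{corollary}

\begin{proof}
Let $x\in[e,u]$ and $y\in[e,v]$. The strong order refines both weak orders,
so $x\wedge y\in[e,u]\cap[e,v]$. Also $x\vee y=ay$ with $a\le_R x$, so
$x\vee y\in[e,u*v]$. Now apply \eqref{sets}.
\end{proof}

When $q=1$ and the two intervals are parabolic subgroups $H$ and $K$, equality
holds by the formula $|H|\,|K|=|H\cap K|\,|HK|$. When $W$ is a Weyl group and
$q$ is a prime power, the four terms count the $\mathbb F_q$-points of the
Schubert varieties of $u$ and $v$, of their intersection, and of the Schubert
variety of $u*v$.

The standard deductions of Holley's inequality \cite{Hol} and the FKG
inequality \cite{FKG} from the four functions theorem also carry over, and
Theorem~\ref{equality} tells us when the latter is sharp. We call a real
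function \emph{right-increasing} or \emph{left-increasing} if it is
order-preserving for $\le_R$ or $\le_L$, respectively. Products of functions
are now pointwise.

\begin{corollary}\label{fkg}
Let $W$ be finite, let $f$ be right-increasing, and let $g$ be
left-increasing.
\begin{enumerate}
\item[(i)] If probability measures $\mu$ and $\nu$ on $W$ satisfy
$\mu(x)\nu(y)\le\mu(x\wedge y)\nu(x\vee y)$ for all $x,y$, then
$\mathbb E_\mu f\le\mathbb E_\nu f$.
\item[(ii)] If a strictly positive probability measure $\mu$ satisfies
$\mu(x)\mu(y)\le\mu(x\wedge y)\mu(x\vee y)$ for all $x,y$, then
$\mathbb E_\mu f\cdot\mathbb E_\mu g\le\mathbb E_\mu(fg)$.
\item[(iii)] Equality holds in (ii) if and only if there is a splitting
element $\pi$ with the following property. When $w=uv$ with $u\in X_\pi$ and
$v\in Y_\pi$, the value $f(w)$ depends only on $u$, the value $g(w)$ depends
only on $v$, and $u$ and $v$ are independent under $\mu$.
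\end{enumerate}
\end{corollary}

\begin{proof}
After adding constants we may assume that $f$ and $g$ are positive. By
Corollary~\ref{reduced}, $f(x)\le f(x\vee y)$ and $g(y)\le g(x\vee y)$. So
Theorem~\ref{main} applies to
$(\alpha,\beta,\gamma,\delta)=(f\mu,\nu,\mu,f\nu)$ in case (i), and to
$(f\mu,g\mu,\mu,fg\mu)$ in case (ii).

If equality holds in (ii), then Theorem~\ref{equality} gives a splitting
element $\pi$ and a factorization \eqref{cross}. Each $w$ is a product $uv$ in
exactly one way, so
$$ \mu(uv)=f_2(u)g_1(v),\qquad f(uv)=\frac{f_1(u)}{f_2(u)},\qquad
g(uv)=\frac{g_2(v)}{g_1(v)} . $$
This is the stated property. Conversely, that property makes $f$ and $g$
independent.
\end{proof}

By \eqref{modular}, part (ii) applies to the Mallows measure
$\mu(w)\propto q^{\ell(w)}$. More generally it applies to
$\mu(w)\propto\psi(\ell(w))$ for any positive log-convex sequence $\psi$. A
function that is increasing for the strong order is both left- and
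right-increasing, so this includes the uniform and Mallows cases of
\cite{JLL}. For the Mallows measure, part (iii) finds every identity of the
same kind as \eqref{wei}.

\begin{corollary}\label{allwei}
Let $A$ be a left ideal and $V$ a right filter of a finite Coxeter group $W$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $F(A,q)\,F(V,q)=F(A\cap V,q)\,F(W,q)$ for one real $q>0$.
\item[(ii)] The same equation holds as an identity of polynomials.
\item[(iii)] $A=X_\pi Y'$ and $V=X'Y_\pi$ for some splitting element $\pi$ and
some subsets $X'\subseteq X_\pi$ and $Y'\subseteq Y_\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Apply Corollary~\ref{fkg}(iii) to the Mallows measure, with $f$
and $g$ the indicator functions of $V$ and $W\setminus A$. This gives (iii).
If (iii) holds, then $A\cap V=X'Y'$, and both sides of the equation are equal
to $F(X_\pi,q)F(Y_\pi,q)F(X',q)F(Y',q)$. This gives (ii), which implies (i).
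\end{proof}

For a separable permutation $\pi$, the choice $X'=\{\pi\}$ and $Y'=\{e\}$
gives $A=[e,\pi]_L$ and $V=V_\pi$. The resulting identity is \eqref{wei},
because $[e,\pi]_L$ is dual to $\Lambda_\pi$ and $\Lambda_\pi$ is
rank-symmetric \cite{Wei}.

On a distributive lattice, Christofides \cite{Chr} showed that \eqref{sets}
holds coefficient by coefficient. This stronger statement does not extend to
Coxeter groups.

\begin{example}
In $\mathfrak S_3$ take $A=\{s_1,s_1s_2\}$ and $B=\{s_1,s_2s_1\}$. Then
$A\wedge B=\{e,s_1,s_2\}$ and $A\vee B=\{s_1,w_0\}$. The left side of
\eqref{sets} is $q^2+2q^3+q^4$, and the right side is $q+2q^2+q^3+2q^4$. The
coefficient of $q^3$ is larger on the left.
\end{example}

We close with two questions. First, does the inequality of van den Berg and
Kesten \cite{BK} have a similar extension? For a right filter $V$ and a left
filter $V'$ of a finite Coxeter group, let $V\circ V'$ be the set of reduced
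products $vv'$ with $v\in V$ and $v'\in V'$. We ask whether
$|V\circ V'|\,|W|\le|V|\,|V'|$. This holds for $V=V_\pi$ by
Corollary~\ref{fkg}(ii), since $V_\pi\circ V'=\pi(V'\cap Y_\pi)$ and $Y_\pi$ is
a right ideal. Second, when $W$ is finite and $\beta$ is allowed to have
zeros, can the factors in Theorem~\ref{equality} still be chosen on $X_\pi$
and $Y_\pi$ for a splitting element $\pi$?

\end{document}
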